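\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\Uq{\mathcal{U}_q(\mathfrak{g})}
\def\B{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Irreducible restrictions]
{Irreducible restrictions of integrable $\Uq$-representations to right coideal subalgebras of Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the branching problem for quantum symmetric pairs $(\Uq,\B)$, where $\mathfrak g$ is an infinite-dimensional symmetrisable Kac-Moody algebra, $\B$ is a $\ast$-invariant right coideal subalgebra and $0<q<1$. We prove that the Hilbert space completion of every integrable highest weight representation stays irreducible under $\B$, and that inequivalent representations stay inequivalent. This holds for all affine pairs, for all split pairs, and for the other pairs of indefinite type under one condition on the Satake diagram.

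The branching rule follows from a Liouville-type theorem: a $\B$-intertwiner whose homogeneous components grow below a critical exponential rate commutes with all of $\Uq$. An example shows that this rate is optimal and that irreducibility can fail for $q>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum symmetric pair consists of a quantised universal enveloping algebra $\Uq$ and a right coideal subalgebra $\B$, which takes the place of the enveloping algebra of the fixed points of an involution. The first examples came from the work on spherical functions of Koornwinder \cite{Koo93}, Noumi \cite{Nou96}, and Dijkhuizen and Noumi \cite{DN98}. Letzter \cite{Let99} constructed the pairs for all semisimple Lie algebras, and Kolb \cite{Kol14} for all symmetrisable Kac-Moody algebras. Harmonic analysis on such a pair starts from the branching problem, which asks how an irreducible representation of $\Uq$ decomposes under $\B$.

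If $\mathfrak g$ is finite-dimensional and $\B$ is $\ast$-invariant, the restriction is completely reducible \cite{Let00}. Aldenhoven, Koelink and Rom\'an \cite{AKR17} found the decomposition explicitly for $\mathfrak{su}(3)$, and pointed out how little was known for general pairs. Building on Watanabe \cite{Wat}, Kolb and Meereboer \cite{KM} have recently proved a quantum analogue of Kostant's branching law \cite{Kos04}, and have compared the resulting multiplicities with the classical ones in finite type.

Much less is known if $\mathfrak g$ is infinite-dimensional. The description in \cite{KM} of the homomorphisms out of an integrable highest weight module $V_\la$ remains valid, but it no longer gives a decomposition, because $V_\la$ is in general not a semisimple $\B$-module \cite[Remark 4.14]{KM}. These modules do occur in practice. For instance, Baseilhac and Belliard \cite{BB13} study the half-infinite XXZ chain through the action of the $q$-Onsager algebra and its augmented version on level one modules. Since $V_\la$ is unitary, the natural form of the branching problem is to decompose its Hilbert space completion $\cH_\la$. We have not found a solution of this problem in the literature.

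In this paper we solve it for $0<q<1$, with the conventions of \cite{AKR17}, under a condition on the Satake diagram. In contrast with the finite-dimensional case, no branching takes place. Each $\cH_\la$ is irreducible under $\B$, and the restriction remembers the highest weight. Hence on any direct sum or tensor product of integrable highest weight modules, a bounded operator commuting with $\B$ commutes with $\Uq$. The condition on the diagram holds for every affine pair and every split pair. It can only fail if a subdiagram of restricted rank one is itself of indefinite type, and the pairs for which it fails are left open.

The proof regards an intertwiner as a $\B$-invariant vector in a module of operators, normed by a quantum trace. The norms of the homogeneous components of such a vector are symmetric under the restricted Weyl group up to a power of $q$. For finite-dimensional modules this is a form of Letzter's invariance theorem for zonal spherical functions \cite{Let03}, see also Meereboer \cite{Mee}. When the Weyl group is infinite, the power of $q$ makes the components grow. In indefinite type the quantum trace over $V_\la$ may diverge. The main idea is to take traces over an increasing chain of finite-dimensional subspaces of Demazure type, whose dimensions grow much more slowly than the components do. The argument needs $q\neq1$, and says nothing about the classical involutory subalgebras studied in \cite{KKLN}.

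The plan is as follows. Section \ref{sec:Uq} recalls $\Uq$ and its integrable highest weight representations, and introduces the modules of operators. Section \ref{sec:coideal} describes the coideal subalgebra and proves three results about its invariant vectors. Section \ref{sec:branching} contains the branching rule, the Liouville-type theorem from which it follows, and some consequences. Elementary growth estimates are proved in Appendix \ref{app:growth}.

\section{The quantised universal enveloping algebra $\Uq$}\label{sec:Uq}

Let $A=(a_{i,j})_{i,j\in I}$ be a generalised Cartan matrix, symmetrised by positive integers $d_i$, and let $\mathfrak g$ be its Kac-Moody algebra \cite{Kac90}. The simple roots $\al_i$ are linearly independent elements of the real dual Cartan subalgebra $\mathfrak h^\ast$, and $(\al_i,\al_j)=d_ia_{i,j}$. We write $Q$ for the root lattice, $Q^+$ for its positive cone, $P$ for the set of integral weights and $P^+$ for the dominant ones. We fix $\rho\in\mathfrak h^\ast$ with $(\rho,\al_i)=d_i$, and a norm on $\mathfrak h^\ast$ such that
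\[
\Bigl|\sum_j k_j\al_j\Bigr|=\sum_j d_j|k_j|.
\]
Thus $|\eta|=(\rho,\eta)$ for $\eta\in Q^+$. Subsets $J\subset I$ are identified with subdiagrams of the Dynkin diagram, and $Q_J$ is spanned by the $\al_j$, $j\in J$. If $J$ is of finite type, $w_J$ is the longest element of its Weyl group. The letter $C$ denotes a positive constant which may change from line to line.

We assume $0<q<1$, except where the contrary is stated in Remark \ref{rmk:sharp}, and we put $q_i=q^{d_i}$. The algebra $\U=\Uq$ is generated over $\C$ by $E_i$, $F_i$, $K_i^{\pm1}$, $i\in I$, where the $K_i$ commute,
\[
K_iE_j=q^{(\al_i,\al_j)}E_jK_i,\quad K_iF_j=q^{-(\al_i,\al_j)}F_jK_i,\quad
[E_i,F_j]=\delta_{i,j}H_i,\quad H_i=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\]
and the quantum Serre relations hold. It is a Hopf $\ast$-algebra with counit $\epsilon$, in which $K_i$ is group-like and self-adjoint and
\begin{gather*}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\\
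S(E_i)=-K_i^{-1}E_i,\qquad S(F_i)=-F_iK_i,\qquad E_i^\ast=K_iF_i,\qquad F_i^\ast=E_iK_i^{-1}.
\end{gather*}
We write $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. The defining relations give
\begin{equation}\label{eq:comm}
F_i^\ast F_i=q_i^{2}\bigl(F_iF_i^\ast+H_iK_i^{-1}\bigr),\qquad
E_iE_i^\ast=q_i^{-2}\bigl(E_i^\ast E_i+H_iK_i\bigr).
\end{equation}

Let $\U_J$ be the Hopf $\ast$-subalgebra with generators indexed by $J$. A \emph{unitary} $\U_J$-module is a $P$-graded module $M=\bigoplus_\nu M(\nu)$, on which $E_j$, $F_j$ have degrees $\al_j$, $-\al_j$ and $K_j$ acts in degree $\nu$ by $q^{(\nu,\al_j)}$, together with an inner product such that the $M(\nu)$ are orthogonal and $\langle xv,w\rangle=\langle v,x^\ast w\rangle$. Inner products are linear in the first argument. Tensor products of unitary modules are unitary.

\begin{lem}\label{lem:dual}
Let $M$ be a unitary $\U_J$-module, and put $f_v=\langle\,\cdot\,,v\rangle$ for $v\in M$. The space $M^\ast=\{f_v: v\in M\}$, with the action $xf=f\circ S(x)$, is a unitary module. For $v\in M(\nu)$ the functional $f_v$ has weight $-\nu$, and
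\[
xf_v=f_{S(x)^\ast v},\qquad \|f_v\|^2=q^{-2(\rho,\nu)}\|v\|^2 .
\]
\end{lem}

\begin{proof}
The formula for $xf_v$ is immediate. Let $g$ act on $M(\nu)$ by $q^{-2(\rho,\nu)}$, and define $\langle f_v,f_w\rangle=\langle gw,v\rangle$. On generators one checks that $S^2(x)=gxg^{-1}$, so that $S(x)g=gS^{-1}(x)$. Since $S(x^\ast)^\ast=S^{-1}(x)$, we get
\[
\langle xf_v,f_w\rangle=\langle S(x)gw,v\rangle=\langle gS^{-1}(x)w,v\rangle=\langle f_v,x^\ast f_w\rangle .\qedhere
\]
\end{proof}

\subsection{The integrable highest weight representations}

For $\la\in P^+$ let $V_\la$ be the irreducible $\U$-module with highest weight vector $v_\la$. We have $V_\la\cong V_\mu$ as $\U$-modules if and only if $(\la,\al_i)=(\mu,\al_i)$ for all $i$. The character of $V_\la$ is given by the Weyl-Kac formula, see \cite[Ch.~33]{Lus93}; the proof by the quantum Casimir operator applies whenever $q$ is not a root of unity. The Gram matrices of the contravariant form therefore have constant rank for $q>0$. They are positive semidefinite at $q=1$ by \cite[Theorem 11.7]{Kac90}, and hence for all $q>0$. So $V_\la$ is unitary, and for every $J$ it is an orthogonal sum of graded irreducible integrable highest weight $\U_J$-modules. Its Hilbert space completion $\cH_\la$ satisfies
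\[
V_\la\subset\cH_\la\subset\widehat V_\la=\prod_\nu V_\la(\nu),
\]
and $\U$ acts on $\widehat V_\la$. The \emph{depth} of a weight $\nu$ of $V_\la$ is $|\la-\nu|$, and the depth of a graded subspace is the supremum of the depths of its weights. The following lemma is proved in Appendix \ref{app:growth}.

\begin{lem}\label{lem:growth}
Let $\la\in P^+$.
\begin{enumerate}[(i)]
\item\label{g1} There is a constant $C$ with the following property. If $J$ is of finite type and $M\subset V_\la$ is a graded subspace of depth at most $D$, then $\U_JM$ has depth at most $C(1+D)$ and dimension at most $(C(1+D))^{C}\dim M$.
\item\label{g2} If all components of $J$ are affine, and $M\subset V_\la$ is a graded irreducible $\U_J$-submodule with highest weight $\nu_0$, then $\sum_{\eta}\dim M(\nu_0-\eta)\,s^{|\eta|}<\infty$ for $0<s<1$.
\item\label{g3} If $J$ is affine, $x\in\U_J$ and $\nu_0\in P$, then there is a constant $C$ such that $x$ has norm at most $\exp(C\sqrt{1+|\eta|})$ on $V_\la(\nu_0-\eta)$ for all $\eta\in Q_J$.
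\end{enumerate}
\end{lem}

\subsection{Modules of operators}

A linear map $T\colon V_\la\to\widehat V_\mu$ is the formal sum of its homogeneous components $T_\ga$, $\ga\in\mu-\la+Q$, where $T_\ga$ maps $V_\la(\nu)$ to $V_\mu(\nu+\ga)$. We write $\|T_\ga\|\in[0,\infty]$ for the operator norm. The adjoint $T^\ast\colon V_\mu\to\widehat V_\la$ is defined by $(T^\ast)_{-\ga}=(T_\ga)^\ast$. If $T$ commutes with $x\in\U$, then $T^\ast$ commutes with $x^\ast$. A bounded operator $T\colon\cH_\la\to\cH_\mu$ is determined by its restriction to $V_\la$, and $\|T_\ga\|\leq\|T\|$ for all $\ga$.

The algebra $\U$ acts on these maps by
\[
x\cdot T=\sum x_{(1)}\,T\,S(x_{(2)}),
\]
and $T_\ga$ has weight $\ga$ for this action. Let $\cC\subset\U$ be a right coideal subalgebra, so $\Delta(\cC)\subset\cC\otimes\U$. A vector $u$ is \emph{$\cC$-invariant} if $cu=\epsilon(c)u$ for all $c\in\cC$. The map $T$ commutes with $\cC$ if and only if it is $\cC$-invariant. One direction follows from $\sum c_{(1)}S(c_{(2)})=\epsilon(c)$, and the other from $cT=\sum(c_{(1)}\cdot T)c_{(2)}$. We then call $T$ a \emph{$\cC$-intertwiner}.

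Let $M\subset V_\la$ be a graded subspace with an orthonormal basis of vectors $e_a$ of weights $\nu_a$. For a map $R\colon M\to V_\mu$ we put
\begin{equation}\label{eq:tracenorm}
\|R\|_M^2=\sum_a q^{-2(\rho,\nu_a)}\|Re_a\|^2,\qquad \dim_qM=\sum_a q^{-2(\rho,\nu_a)} .
\end{equation}
This does not depend on the basis, it increases with $M$, and
\begin{equation}\label{eq:upper}
\|T_\ga\|_M^2\leq\|T_\ga\|^2\dim_qM .
\end{equation}
Since $q<1$, the factor $q^{-2(\rho,\nu)}=q^{-2(\rho,\la)}q^{2|\la-\nu|}$ decreases with the depth. If $M$ is a finite-dimensional $\U_J$-submodule, then by Lemma \ref{lem:dual} the norm \eqref{eq:tracenorm} is that of the unitary $\U_J$-module $\Hom(M,V_\mu)=V_\mu\otimes M^\ast$.

\section{The coideal subalgebra}\label{sec:coideal}

We recall the construction of \cite[\S\S2, 4, 5]{Kol14}. Let $(X,\tau)$ be an admissible pair, or Satake diagram. In particular $X\subset I$ is of finite type, and $\tau$ is a diagram automorphism with $\tau^2=1$ which acts on $X$ as $-w_X$. We take $d_{\tau i}=d_i$. The nodes in $X$ are called black and the others white. Throughout we assume that \emph{$I$ is not of finite type, and is either connected or the union of two components interchanged by $\tau$.}

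The map $\theta=-w_X\tau$ is an isometric involution of $Q$. For a white node $i$ we put
\[
\be_i=-\theta\al_i=w_X\al_{\tau i},\qquad \si_i=\al_i+\be_i .
\]
Then $\be_i-\al_{\tau i}\in Q_X\cap Q^+$. The fixed lattice $Q^\theta$ is spanned by the $\al_j$, $j\in X$, and the differences $\al_i-\al_{\tau i}$ for white $i$. So a weight $\nu$ is orthogonal to $Q^\theta$ if and only if
\begin{equation}\label{eq:perp}
(\nu,\al_j)=0\quad(j\in X),\qquad (\nu,\al_i)=(\nu,\al_{\tau i})\quad(i\notin X).
\end{equation}
This applies to $\nu=\si_i$, because $\theta\si_i=-\si_i$.

The support $J_i$ of $\si_i$ consists of $i$, $\tau i$ and the components of $X$ adjacent to them. It is the subdiagram of restricted rank one at $i$. As $\tau$ preserves each component of $X$, the diagram $J_i$ is either connected or a pair of unconnected nodes. We say that $i$ is of finite, affine or indefinite type according to the type of $J_i$. Our condition on the Satake diagram is the following.
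\begin{equation}\label{eq:cond}
\parbox{0.8\textwidth}{\emph{The diagram $I^\circ$, obtained from $I$ by deleting the white nodes of indefinite type, is not of finite type.}}
\end{equation}
It holds whenever there are no white nodes of indefinite type. This covers all affine pairs, all split pairs ($X=\emptyset$, $\tau=1$), all pairs with $X=\emptyset$ and $a_{i,\tau i}\geq-2$, and all hyperbolic diagrams with at least two $\tau$-orbits of white nodes.

The right coideal subalgebra $\B\subset\U$ is generated by $\U_X$ and, for white $i$, by the elements $K_iK_{\tau i}^{-1}$ and
\begin{equation}\label{eq:B}
B_i=F_i+Y_i+s_iK_i^{-1},\qquad Y_i=c_i\,\ad(Z_i)(E_{\tau i})K_i^{-1}.
\end{equation}
Here $\ad(x)(y)=\sum x_{(1)}yS(x_{(2)})$, and $Z_i$ is a monomial of weight $\be_i-\al_{\tau i}$ in the $E_j$, $j\in X$, see \cite[Theorem 4.4]{Kol14}. The parameters are $c_i\in\C^\times$ and $s_i\in\C$, where $s_i=0$ unless $J_i=\{i\}$. We set $B_j=F_j$ for $j\in X$.

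\emph{We assume that $\B^\ast=\B$.} Such choices of parameters are discussed in \cite{Let00} and \cite[\S3]{KM}. For $X=\emptyset$ a direct computation shows that it suffices to take
\begin{equation}\label{eq:star}
c_i=1,\ s_i\in\R\quad\text{if }\tau i=i,\qquad\qquad \overline{c_i}\,c_{\tau i}=q_i^{2-a_{i,\tau i}}\quad\text{if }\tau i\neq i .
\end{equation}
For $\mathfrak{su}(3)$ this is the condition used in \cite{AKR17}. The intersection $\B_i=\B\cap\U_{J_i}$ is a $\ast$-invariant right coideal subalgebra of $\U_{J_i}$, containing $\U_{X\cap J_i}$, $K_iK_{\tau i}^{-1}$, $B_i$ and $B_{\tau i}$.

\subsection{Invariant vectors}

If $T$ is a $\B$-intertwiner, then so is $T^\ast$. Moreover each $T_\ga$ is $\U_X$-invariant, and $T_\ga=0$ unless $\ga$ satisfies \eqref{eq:perp}.

The first result concerns nodes of finite type. It is the Weyl group invariance of zonal spherical functions \cite{Let03} in restricted rank one. We give a short proof, which fixes the power of $q$ and is valid for all $\ast$-invariant parameters. The step involving the antipode is a version of Koppinen's lemma \cite{Kop93}.

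\begin{prop}\label{prop:reflection}
Let $J=J_i$ be of finite type, and let $M$ be a unitary $\U_J$-module which has finite-dimensional weight spaces and is a sum of finite-dimensional modules. If $u=(u_\nu)\in\prod_\nu M(\nu)$ is $\B_i$-invariant, then
\begin{equation}\label{eq:reflection}
\|u_{w_J\nu}\|^2=q^{-(\rho,\,\nu-w_J\nu)}\,\|u_\nu\|^2\qquad\text{for all }\nu .
\end{equation}
\end{prop}

\begin{proof}
Decompose $M$ orthogonally into graded irreducible modules. The components of $u$ are invariant, so we may assume that $M$ is irreducible and $u\neq0$. Let $v$ be a highest weight vector, of weight $\nu^+$.

For $j\in J$ the element $B_j-F_j$ is a sum of terms with weights in $Q^+$. Induction on the depth gives $M=\B_iv$. Since $\langle cv,u\rangle=\epsilon(c)\langle v,u\rangle$ for $c\in\B_i$, an invariant vector is determined by its component of weight $\nu^+$. Hence $u$ is unique up to a scalar and $u_{\nu^+}\neq0$. The deepest nonzero components of $u$ are killed by all $F_j$, $j\in J$, so also $u_{w_J\nu^+}\neq0$.

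Let $\nu_J$ denote the orthogonal projection of $\nu$ on $\R Q_J$. If $u_\nu\neq0$, then $\nu$ satisfies the conditions \eqref{eq:perp} for the nodes of $J$, which confine $\nu_J$ to a line. The vectors $\nu_J^+$ and $w_J\nu_J^+$ lie on this line and have the same length. One is dominant and the other antidominant, so $w_J\nu^+_J=-\nu^+_J$. Therefore $M^\ast\cong M$ as $\U_J$-modules, and $w_J\nu_J=-\nu_J$ whenever $u_\nu\neq0$.

Next consider $f_u\in M^\ast$. It satisfies $f_u(cw)=\epsilon(c)f_u(w)$ for $c\in\B_i$ and $w\in M$. Since $\B_i$ is a right coideal,
\[
\epsilon(c)f_u(w)=\sum f_u\bigl(c_{(1)}S(c_{(2)})w\bigr)=\sum\epsilon(c_{(1)})f_u\bigl(S(c_{(2)})w\bigr)=f_u(S(c)w).
\]
So $f_u$ is $\B_i$-invariant, and a unitary isomorphism $M^\ast\to M$ maps it to $\kappa u$ for some $\kappa\neq0$. Comparing $K_j$-eigenvalues, we see that $f_{u_\nu}$ is mapped to $\kappa u_{w_J\nu}$ whenever $u_\nu\neq0$. By Lemma \ref{lem:dual},
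\[
|\kappa|^2\,\|u_{w_J\nu}\|^2=q^{-2(\rho,\nu)}\,\|u_\nu\|^2 .
\]
In particular the support of $u$ is stable under $w_J$. The same equation with $w_J\nu$ in place of $\nu$ gives $|\kappa|^2=q^{-(\rho,\nu+w_J\nu)}$, and \eqref{eq:reflection} follows.
\end{proof}

At a node of affine type there is no reflection. We use a pair of inequalities in its place.

\begin{lem}\label{lem:ineq}
Let $y$ be a $\U_{X\cap J_i}$-invariant vector of weight $\nu$ in a unitary $\U_{J_i}$-module, with $(\nu,\al_i)\geq0$ and $(\nu,\al_{\tau i})\geq0$. Then
\[
\|F_iy\|^2\geq q_i^2\,\|F_i^\ast y\|^2,\qquad
\|Y_i^\ast y\|^2\geq q^{2(\al_i-\rho,\,\be_i)}\,\|Y_iy\|^2 .
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:comm}. Put $j=\tau i$ and $n=(\nu,\al_i)$. The invariance of $y$ gives
\[
Y_iy=c_iq^{-n}Z_iE_jy,\qquad Y_i^\ast y=\overline{c_i}\,q^{-n+(\al_i,\be_i)}S(Z_i)^\ast E_j^\ast y .
\]
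Suppose that a vector $z$ in a unitary module satisfies $F_lz=0$ and $K_lz=q^{(\al_j,\al_l)}z$ for all $l\in X\cap J_i$. By the triangular decomposition of $\U_X$, the element $Z_i^\ast Z_i$ of weight zero acts on $z$ by a scalar $\kappa\geq0$ which does not depend on $z$. So $\|Z_iz\|^2=\kappa\|z\|^2$.

This applies to $z=E_jy$. It also applies to $z=f_{E_j^\ast y}$ in the dual module, because $E_j^\ast y$ is killed by the $E_l$. Using Lemma \ref{lem:dual} in the second case, we obtain
\[
\|Z_iE_jy\|^2=\kappa\,\|E_jy\|^2,\qquad
\|S(Z_i)^\ast E_j^\ast y\|^2=\kappa\,q^{-2(\rho,\be_i-\al_j)}\,\|E_j^\ast y\|^2 .
\]
Finally $\|E_j^\ast y\|^2\geq q^{-2(\rho,\al_j)}\|E_jy\|^2$ by \eqref{eq:comm}. Together these formulas give the second inequality.
\end{proof}

The last result shows that invariance spreads along the diagram.

\begin{lem}\label{lem:spread}
Let $T$ be a $\B$-intertwiner which commutes with $K_j$ for some white node $j$. If $I$ is not of the form $J_i$ with $i$ of affine type, then $T$ commutes with $\U$.
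\end{lem}

\begin{proof}
Let $I_T$ be the set of white nodes $j$ with $K_j\cdot T=T$. It is nonempty and stable under $\tau$. Suppose that $j\in I_T$ and that $i$ is a white node with $(\si_i,\al_j)\neq0$. The invariance of $T$ under $B_i$ reads
\[
F_i\cdot T+Y_i\cdot T+s_i(K_i^{-1}\cdot T-T)=0 .
\]
The three terms lie in the eigenspaces of $K_j$ for $q^{-(\al_i,\al_j)}$, $q^{(\be_i,\al_j)}$ and $1$. The first two eigenvalues differ, and all three differ if $s_i\neq0$, since then $\be_i=\al_i$. Hence $F_i\cdot T=0$. In the same way the invariance under $B_i^\ast$ gives $F_i^\ast\cdot T=0$. Now \eqref{eq:comm} implies $K_i\cdot T=T$, so $i\in I_T$ and $T$ is $\U_{\{i\}}$-invariant.

If some white node were outside $I_T$, there would be $j\in I_T$ and a white $i\notin I_T$, joined by a path whose inner nodes are black. Then $j\notin J_i$ is adjacent to $J_i$, so $(\si_i,\al_j)<0$, a contradiction. Thus $I_T$ contains all white nodes.

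Let $i$ be white. If $\si_i$ were orthogonal to all simple roots, then $I=J_i$ would be affine. So $(\si_i,\al_j)\neq0$ for some $j$, which is white by \eqref{eq:perp}. By the first paragraph $T$ is $\U_{\{i\}}$-invariant. As $T$ is also $\U_X$-invariant, it commutes with $\U$.
\end{proof}

\section{The branching rule}\label{sec:branching}

Let $V$ and $V'$ be unitary $\U$-modules with completions $\cH$ and $\cH'$. A bounded operator $T\colon\cH\to\cH'$ is said to commute with $x\in\U$ if
\[
\langle Txv,w\rangle=\langle Tv,x^\ast w\rangle\qquad\text{for all }v\in V,\ w\in V' .
\]
For $V=V_\la$ and $V'=V_\mu$ this agrees with the notion in Section \ref{sec:Uq}. We call $\cH$ \emph{irreducible} under $\B$ if only the scalars commute with $\B$. This is triviality of the weak commutant in the sense of Powers \cite{Pow71}, and it implies that no proper nonzero closed subspace reduces $\B$. We can now state the main theorem.

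\begin{thm}\label{thm:branching}
Let $0<q<1$, and let $\B\subset\Uq$ be $\ast$-invariant with a Satake diagram satisfying \eqref{eq:cond}. Then $\cH_\la$ is irreducible under $\B$ for every $\la\in P^+$. If $V_\la\not\cong V_\mu$, then no nonzero bounded operator $\cH_\la\to\cH_\mu$ commutes with $\B$.

Consequently, if $V=\bigoplus_aV_{\la_a}$ is an orthogonal sum, then $\cH=\bigoplus_a\cH_{\la_a}$ is a decomposition of its completion into irreducible representations of $\B$, and a bounded operator on $\cH$ commutes with $\B$ if and only if it commutes with $\Uq$.
\end{thm}

Boundedness is more than we need. Theorem \ref{thm:branching} is a special case of the following statement.

\begin{thm}\label{thm:liouville}
Under the assumptions of Theorem \ref{thm:branching}, let $T\colon V_\la\to\widehat V_\mu$ be a $\B$-intertwiner. Suppose that there are constants $C$ and $0\leq t<\frac12$ such that
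\begin{equation}\label{eq:growth}
\|T_\ga\|\leq C\,q^{-t|\ga|}\qquad\text{for all }\ga .
\end{equation}
Then $T$ commutes with $\Uq$.
\end{thm}

Note that \eqref{eq:growth} holds for $T$ if and only if it holds for $T^\ast$. We treat nodes of affine type in Subsection \ref{subsec:affine} and nodes of finite type in Subsection \ref{subsec:finite}, where the proofs of both theorems are completed.

\begin{rmk}\label{rmk:sharp}
The constant $\frac12$ cannot be increased, and the assumption $q<1$ cannot be dropped. Let $I$ consist of two copies of an affine diagram, interchanged by $\tau$. Take $X=\emptyset$ and $B_i=F_i-q_iE_{\tau i}K_i^{-1}$, in accordance with \eqref{eq:star}. Let $L$ be an infinite-dimensional integrable highest weight module for one copy, with highest weight $\nu^+$. Choose an orthonormal basis of vectors $e_a$ of weights $\nu_a$ in which the generators have real matrices. In the product of the weight spaces of the irreducible $\U$-module $L\otimes L$, consider
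\[
u=\sum_aq^{(\rho,\nu_a)}\,e_a\otimes e_a .
\]
For $i$ in the first copy,
\[
F_iu=\sum_bq^{(\rho,\nu_b+\al_i)}\,e_b\otimes F_i^\ast e_b=q_i\,E_{\tau i}K_i^{-1}u,
\]
and symmetrically for the second copy. So $u$ is $\B$-invariant, and it defines a $\B$-intertwiner on the trivial module which does not commute with $\U$. Its component of depth $2|\eta|$ corresponding to $\nu^+-\eta$ has norm
\[
q^{(\rho,\nu^+)}\,q^{-|\eta|}\,\bigl(\dim L(\nu^+-\eta)\bigr)^{1/2}.
\]
By Lemma \ref{lem:growth}\eqref{g2}, the bound \eqref{eq:growth} holds for every $t>\frac12$. The same formulas are valid for $q>1$. In that case they show that $u$ has finite norm, so the completion of $L\otimes L$ contains the trivial representation of $\B$ and is reducible.

The example also shows that Theorem \ref{thm:branching} is not an algebraic statement, since the kernel of $\langle\,\cdot\,,u\rangle$ is a proper nonzero $\B$-submodule of $L\otimes L$.
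\end{rmk}

\begin{rmk}
We do not know whether \eqref{eq:cond} is necessary. The smallest case in which it fails is $I=\{1,2\}$, $a_{1,2}=a_{2,1}\leq-3$, $X=\emptyset$, with $\tau$ interchanging the two nodes.
\end{rmk}

\subsection{Nodes of affine type}\label{subsec:affine}

\begin{prop}\label{prop:affine}
Let $J=J_i$ be of affine type. A $\B$-intertwiner $T\colon V_\la\to\widehat V_\mu$ satisfying \eqref{eq:growth} commutes with $\U_J$.
\end{prop}

\begin{proof}
Write $\si=\si_i$. It satisfies \eqref{eq:perp} and is orthogonal to the null root of $J$, whose coefficients are positive. Hence $(\si,\al_j)=0$ for all $j\in J$, and in particular $(\al_i,\be_i)=-2d_i$.

Let $T_\ga\neq0$, and assume first that $n=(\ga,\al_i)\geq0$. Fix a graded irreducible $\U_J$-submodule $M\subset V_\la$, and let $y_k$ be the restriction of $T_{\ga-k\si}$ to $M$, for $k\geq0$. Let $x\in\U_J$. We apply Lemma \ref{lem:growth}\eqref{g3} in $V_\la$ and in $V_\mu$ to the factors of $x\cdot y_k=\sum x_{(1)}y_kS(x_{(2)})$, and sum over the weights of $M$ using Lemma \ref{lem:growth}\eqref{g2}. Together with \eqref{eq:growth} this gives
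\begin{equation}\label{eq:affupper}
\|x\cdot y_k\|_M\leq C\,q^{-tk|\si|}\,e^{C\sqrt k},
\end{equation}
with $C$ independent of $k$. So the norm \eqref{eq:tracenorm} is finite on the $\U_J$-module generated by the $y_k$. This module is unitary. Indeed, for $j\in J$ write $M$ as an orthogonal sum of finite-dimensional $\U_{\{j\}}$-modules. The inner product is then an absolutely convergent sum of inner products for which $\U_{\{j\}}$ acts unitarily.

Since $s_i=0$, we have $B_i\cdot T=0=B_i^\ast\cdot T$. Comparing weights gives
\[
F_i\cdot y_k=-Y_i\cdot y_{k+1},\qquad Y_i^\ast\cdot y_{k+1}=-F_i^\ast\cdot y_{k+2}.
\]
The weight of each $y_k$ has inner product $n$ with $\al_i$ and with $\al_{\tau i}$, so Lemma \ref{lem:ineq} applies and yields
\begin{align*}
\|F_i\cdot y_{k+2}\|_M^2&\geq q_i^2\,\|F_i^\ast\cdot y_{k+2}\|_M^2=q_i^2\,\|Y_i^\ast\cdot y_{k+1}\|_M^2\\
&\geq q_i^2\,q^{2(\al_i-\rho,\be_i)}\,\|Y_i\cdot y_{k+1}\|_M^2=q^{-2|\si|}\,\|F_i\cdot y_k\|_M^2 .
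\end{align*}
Iterating and using \eqref{eq:affupper}, we find
\[
q^{-2k|\si|}\,\|F_i\cdot y_0\|_M^2\leq\|F_i\cdot y_{2k}\|_M^2\leq C\,q^{-4tk|\si|}\,e^{C\sqrt k}\qquad\text{for all }k .
\]
As $4t<2$, this forces $F_i\cdot y_0=0$. Both terms on the right of the first relation in \eqref{eq:comm} have nonnegative expectation in $y_0$, so they vanish on it. Thus $F_i^\ast\cdot y_0=0$ and $ny_0=0$. The modules $M$ span $V_\la$, and therefore $n=0$ and $T_\ga$ is $\U_{\{i\}}$-invariant.

The same argument for $T^\ast$ shows that $n<0$ does not occur. Hence $T$ is $\U_{\{i\}}$-invariant. The same holds for $\tau i$, and $T$ is $\U_X$-invariant, so $T$ commutes with $\U_J$.
\end{proof}

\subsection{Nodes of finite type}\label{subsec:finite}

We now apply Proposition \ref{prop:reflection} repeatedly. The reflections are chosen as in the numbers game of Mozes \cite{Moz90}.

\begin{prop}\label{prop:finite}
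Let $I_0$ be the union of a component of $I^\circ$ which is not of finite type and its image under $\tau$. Assume that all white nodes of $I_0$ are of finite type. A $\B$-intertwiner $T\colon V_\la\to\widehat V_\mu$ satisfying \eqref{eq:growth} commutes with $K_j$ for all $j\in I_0$.
\end{prop}

\begin{proof}
The components of $I_0$ are all affine or all indefinite, and $J_i\subset I_0$ for every white $i\in I_0$. By \cite[Theorem 4.3]{Kac90} there is a vector $\xi=\sum_{j\in I_0}a_j\al_j$, with $a_j>0$ and $\sum_ja_j=1$, such that
\[
(\xi,\al_j)\leq-b\,d_j\qquad\text{for all }j\in I_0,
\]
where $b=0$ in the affine case and $b>0$ in the indefinite case.

Suppose that $T_{\ga_0}\neq0$ for a weight $\ga_0$ which is not orthogonal to $Q_{I_0}$. Replacing $T$ by $T^\ast$ if necessary, we assume $(\ga_0,\xi)\geq0$. Choose a graded irreducible $\U_{I_0}$-submodule $M_\infty\subset V_\la$ and a weight vector $v\in M_\infty$ with $T_{\ga_0}v\neq0$, and put $M_0=\C v$. We construct weights $\ga_k$ and finite-dimensional graded subspaces $M_k\subset M_\infty$ such that
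\begin{equation}\label{eq:induct}
\|T_{\ga_k}\|_{M_k}>0,\qquad p_k=(\ga_k,\xi)\geq0,\qquad \ga_k\not\perp Q_{I_0}.
\end{equation}

Suppose that \eqref{eq:induct} holds for $k-1$. The integers $(\ga_{k-1},\al_j)$, $j\in I_0$, are not all zero, and $p_{k-1}\geq0$ is a weighted average of them with positive weights. So their maximum is at least $\max(1,p_{k-1})$. By \eqref{eq:perp} it is attained at a white node $i$, and $\ga_{k-1}$ is dominant for $J=J_i$. We put
\[
\ga_k=w_J\ga_{k-1},\qquad M_k=\U_JM_{k-1},\qquad m_k=(\rho,\ga_{k-1}-\ga_k).
\]
The weight $\ga_k$ is the lowest one in the orbit of $\ga_{k-1}$ under the Weyl group of $J$. Hence $\ga_{k-1}-\ga_k$ lies in $Q_J\cap Q^+$, and its coefficient at $\al_i$ is at least $(\ga_{k-1},\al_i)/d_i$. It follows that
\begin{equation}\label{eq:speed}
m_k\geq\max(1,p_{k-1}),\qquad p_k\geq p_{k-1}+b\,m_k .
\end{equation}
The restriction of $T$ to $M_k$ is a $\B_i$-invariant vector in the product of the weight spaces of the unitary $\U_J$-module $V_\mu\otimes M_k^\ast$. By Proposition \ref{prop:reflection} and the inclusion $M_{k-1}\subset M_k$,
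\begin{equation}\label{eq:step}
\|T_{\ga_k}\|_{M_k}^2=q^{-m_k}\,\|T_{\ga_{k-1}}\|_{M_k}^2\geq q^{-m_k}\,\|T_{\ga_{k-1}}\|_{M_{k-1}}^2 .
\end{equation}
Since $w_J$ preserves $Q_{I_0}$, all of \eqref{eq:induct} holds for $k$.

Put $N_k=m_1+\dots+m_k=|\ga_0-\ga_k|$. From \eqref{eq:step}, \eqref{eq:upper} and \eqref{eq:growth} we obtain
\[
q^{-N_k}\,\|T_{\ga_0}\|_{M_0}^2\leq\|T_{\ga_k}\|_{M_k}^2\leq C\,q^{-2tN_k}\dim_qM_k ,
\]
and therefore
\begin{equation}\label{eq:key}
q^{-(1-2t)N_k}\leq C\dim_qM_k\qquad\text{for all }k .
\end{equation}

In the affine case $N_k\geq k$ by \eqref{eq:speed}, while $\dim_qM_k\leq\dim_qM_\infty<\infty$ by Lemma \ref{lem:growth}\eqref{g2}. This contradicts \eqref{eq:key}.

In the indefinite case \eqref{eq:speed} gives $p_1\geq b$ and $p_k\geq(1+b)p_{k-1}$. So $N_k\geq m_k\geq b(1+b)^{k-2}$ for $k\geq2$, and the logarithm of the left-hand side of \eqref{eq:key} grows exponentially in $k$. On the other hand, Lemma \ref{lem:growth}\eqref{g1} shows that the depth of $M_k$ is at most $C^{k+1}$, and then that $\dim M_k\leq e^{Ck}\dim M_{k-1}$. Hence
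\[
\dim_qM_k\leq q^{-2(\rho,\la)}\dim M_k\leq C\,e^{Ck^2},
\]
which again contradicts \eqref{eq:key}. So every $\ga$ with $T_\ga\neq0$ is orthogonal to $Q_{I_0}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Suppose that some white node $i$ is of affine type. By Proposition \ref{prop:affine} the map $T$ commutes with $\U_{J_i}$. If $I=J_i$ we are done, and otherwise Lemma \ref{lem:spread} applies.

If no white node is of affine type, then all white nodes of $I^\circ$ are of finite type. By \eqref{eq:cond} there is a subdiagram $I_0$ as in Proposition \ref{prop:finite}. It contains a white node $j$, because $X$ is of finite type. So $T$ commutes with $K_j$, and Lemma \ref{lem:spread} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branching}]
A bounded operator $T\colon\cH_\la\to\cH_\mu$ satisfies \eqref{eq:growth} with $t=0$. If it commutes with $\B$, then it commutes with $\U$ by Theorem \ref{thm:liouville}. Every component of $Tv_\la$ is then killed by all $E_i$, so $Tv_\la\in\C v_\mu$. Since $v_\la$ generates $V_\la$, the operator $T$ is a scalar if $\la=\mu$, and is zero if $V_\la\not\cong V_\mu$. The statement about direct sums follows by considering the matrix entries $\cH_{\la_a}\to\cH_{\la_{a'}}$ of an operator on $\cH$.
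\end{proof}

\subsection{Consequences}

We keep the assumptions of Theorem \ref{thm:branching}. The tensor product $V_\la\otimes V_\mu$ is an orthogonal sum of modules $V_\nu$, with multiplicities given by Littelmann's rule \cite{Lit95}. By Theorem \ref{thm:branching} the same rule decomposes $\cH_\la\otimes\cH_\mu$ into irreducible representations of $\B$, whatever the Satake diagram and the parameters.

\begin{cor}\label{cor:pure}
Let $\la\in P^+$.
\begin{enumerate}[(i)]
\item The state $\omega_\la(b)=\langle bv_\la,v_\la\rangle/\|v_\la\|^2$ on $\B$ is pure.
\item If $V_\la$ is not trivial, then $\cH_\la$ contains no nonzero $\B$-invariant vector.
\item If all white nodes are of finite type, then every nonzero $\B$-submodule of $V_\la$ is dense in $\cH_\la$.
\end{enumerate}
\end{cor}

\begin{proof}
As in the proof of Proposition \ref{prop:reflection} we have $V_\la=\B v_\la$. A positive functional $\phi\leq\omega_\la$ defines a bounded operator $T$ by $\langle Tbv_\la,b'v_\la\rangle=\phi(b'^\ast b)$, and $T$ commutes with $\B$. So $T$ is a scalar and $\phi$ is a multiple of $\omega_\la$, which proves (i). An invariant vector is a bounded $\B$-intertwiner $\cH_0\to\cH_\la$, which proves (ii).

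For (iii), let $N\subset V_\la$ be a submodule and let $T$ be the orthogonal projection on its closure. Each $\ast$-algebra $\B_i$ acts locally finitely on $V_\la$. So $V_\la$ and $N$ are the orthogonal sums of their $\B_i$-isotypic components, and $\B_i$ acts by bounded operators on each component. It follows that $T$ commutes with $\B_i$. The $\B_i$ generate $\B$, so $T$ is $0$ or $1$.
\end{proof}

The room in the estimate \eqref{eq:growth} also allows us to move away from the $\ast$-invariant parameters. A homomorphism $\chi\colon Q\to\C^\times$ acts on $\U$ by multiplying elements of weight $\eta$ by $\chi(\eta)$. The image $\chi(\B)$ is again of the form \eqref{eq:B}.

\begin{cor}\label{cor:parameters}
If $q_i^{1/2}<|\chi(\al_i)|<q_i^{-1/2}$ for all $i\in I$, then every bounded operator $\cH_\la\to\cH_\mu$ which commutes with $\chi(\B)$ commutes with $\Uq$. In particular, for any diagram $I$ which is connected and not of finite type, this holds for the algebra generated by the elements $F_i+c_iE_iK_i^{-1}$, provided that $q_i<|c_i|<q_i^{-1}$.
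\end{cor}

\begin{proof}
Let $T$ be such an operator. The map with components $\chi(\ga-\mu+\la)^{-1}T_\ga$ commutes with $\B$, and it satisfies \eqref{eq:growth} with $t=\max_i\bigl|\log|\chi(\al_i)|/\log q_i\bigr|<\frac12$. By Theorem \ref{thm:liouville} it commutes with $\U$. Then so does each of its components, and hence so does $T$. For the last statement apply this to the split pair with generators $F_i+E_iK_i^{-1}$, taking $\chi(\al_i)^2=c_i$.
\end{proof}

\begin{appendix}

\section{Proof of Lemma \ref{lem:growth}}\label{app:growth}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
\eqref{g1} Let $v$ be a weight vector of depth at most $D$, and let $\U_J^+$ and $\U_J^-$ be generated by the $E_j$ and by the $F_j$, $j\in J$. Then $\U_Jv=\U_J^-\U_J^+v$. The highest weights $\nu$ of its irreducible constituents are weights of $\U_J^+v$, so they have depth at most $D$ and satisfy $|(\nu,\al_j)|\leq C(1+D)$. The corresponding lowest weights $w_J\nu$ then have depth at most $C(1+D)$. Thus $\U_Jv$ is spanned by vectors $x^-x^+v$, where $x^\pm\in\U_J^\pm$ are PBW monomials with all exponents at most $C(1+D)$. The number of these is bounded by a fixed power of $C(1+D)$. As there are only finitely many subsets $J$, the constant can be chosen independently of $J$.

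\eqref{g2} By the Weyl-Kac formula the weight multiplicities of $M$ are the classical ones, so they are bounded by those of a Verma module. The series is therefore at most
\[
\prod_{\al>0}\bigl(1-s^{|\al|}\bigr)^{-\mathrm{mult}(\al)},
\]
where $\al$ runs over the positive roots of $J$. In affine type the root multiplicities are bounded, and so is the number of positive roots with a given value of $|\al|$, see \cite[Ch.~6--8]{Kac90}. Hence the product converges for $0<s<1$.

\eqref{g3} The set of $\eta\in Q_J$ for which $\nu_0-\eta$ is a weight of $V_\la$ is bounded below. After changing $\nu_0$ by an element of $Q_J$ we may assume that it lies in $Q^+$. Every weight $\nu=\nu_0-\eta$ satisfies $(\nu,\nu)\leq(\la,\la)$ by \cite[Proposition 11.4]{Kac90}, which gives $(\eta,\eta)\leq C(1+|\eta|)$. The form is positive semidefinite on $Q_J$, so by the Cauchy-Schwarz inequality
\[
|(\nu_0-\eta,\al_j)|\leq C\sqrt{1+|\eta|},\qquad j\in J .
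\]
An irreducible $\U_{\{j\}}$-submodule having $\nu_0-\eta$ as a weight has highest weight $\nu_0-\eta'$ with $|\eta'|\leq|\eta|$. Its dimension is therefore at most $C\sqrt{1+|\eta|}$. On a unitary irreducible $\U_{\{j\}}$-module of dimension $m$ the operators $E_j$, $F_j$ and $K_j^{\pm1}$ have norm at most $e^{Cm}$, by \eqref{eq:comm}. This proves the estimate for the generators of $\U_J$, and it extends to sums and products of generators.
\end{proof}

\end{appendix}

\end{document}
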